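\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Ib}{\mathbb{I}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dif}{\,\mathrm{d}}
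\newcommand{\htop}{h_{\mathrm{top}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{Int}

\title{Conditional entropy realization along paths of\\ uniquely ergodic measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hou, Lin, Tian, Yuan and Zhao showed that an invariant measure with an admissible potential average and a submaximal entropy is a weak* limit of compactly supported uniquely ergodic measures having exactly that average and that entropy. Their theorem covers transitive topologically expanding or Anosov systems, transitive countable Markov shifts, and subshifts with non-uniform structure. We give a short, self-contained proof that treats the three classes together. A single recursion on sets of words, in which the potential plays no part, produces a continuous path of uniquely ergodic measures of constant entropy. The intermediate value theorem then gives the prescribed average. The potential need only be bounded and continuous.
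\end{abstract}

\section{Introduction}

In a system whose orbit segments can be glued together, ergodic measures are plentiful in several senses. Under specification they are dense among invariant measures, by Sigmund \cite{Sig74}. The approximation can also be made to respect entropy, as shown by Eizenberg, Kifer and Weiss \cite{EKW} and by Pfister and Sullivan \cite{PS}. Entropy density was extended to subshifts with non-uniform structure by Climenhaga, Thompson and Yamamoto \cite{CTY}, and to transitive countable Markov shifts by Takahasi \cite{Tak}. For hyperbolic systems, Dong, Hou and Tian \cite{DHT} proved that ergodic measures stay dense after both the entropy and the integral of a function have been fixed.

One may ask for much more than ergodicity. Call an invariant probability measure \emph{uniquely ergodic} if its support carries no other invariant probability measure. Hahn and Katznelson \cite{HK} constructed such measures with positive entropy, and Grillenberger \cite{Gri} obtained any given entropy. It is therefore reasonable to ask the following.

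\begin{question}
After the entropy and the integral of a function have been fixed, are compactly supported uniquely ergodic measures still dense?
\end{question}

Several results bear on this question without the integral constraint. Weiss \cite{Wei} proved entropy density of uniquely ergodic measures in full shifts, and \L\k{a}cka and Mroczek \cite{LM} did so over amenable residually finite groups. Li and Oprocha \cite{LO} approximated invariant measures of transitive systems with shadowing by measures on minimal sets. Arbieto, Oprocha and Rego \cite{AOR} realized intermediate entropies on strictly ergodic subsystems. The question itself was answered affirmatively, for three classes of systems, by Hou, Lin, Tian, Yuan and Zhao \cite{HLTYZ}. They prove a multi-horseshoe theorem for each class, and then construct a nested sequence of horseshoes, correcting the entropy and the integral at every stage.

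In this article we give a simpler proof of their theorem. We construct a whole path of uniquely ergodic measures, all of the required entropy, and look at the function only afterwards. Beyond textbook facts about measures and entropy, the argument consists of counting words.

\section{Main results}

In this section we state the results and describe the proof. Let $f:X\to X$ be a continuous map of a metric space $(X,d)$. We write $\M(X)$ for the Borel probability measures with the weak* topology, $\M(f,X)$ for the invariant ones, and $C_b(X)$ for the bounded continuous functions. For $\varphi\in C_b(X)$ put
\[
L_\varphi=\Big[\inf_{\mu\in\M(f,X)}\int\varphi\dif\mu,\ \sup_{\mu\in\M(f,X)}\int\varphi\dif\mu\Big].
\]
The systems are those of \cite{HLTYZ}. The terms used below are recalled in Section \ref{sec:pre}.

\begin{definition}
Condition (H) means that one of the following holds.
\begin{description}
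\item[(H1)] $X$ is compact and infinite, $f$ is topologically transitive with the shadowing property, and $f$ is a positively expansive map or an expansive homeomorphism.
\item[(H2)] $f$ is the shift on a one-sided or two-sided transitive countable Markov shift $X$ that is not a single periodic orbit.
\item[(H3)] $f$ is the shift on a one-sided or two-sided subshift $X$ over a finite alphabet, whose language is edit approachable by a set of words with (W)-specification.
\end{description}
\end{definition}

\begin{theoremx}\label{thm:A}
Assume (H). Let $\varphi\in C_b(X)$, let $a\in\Int L_\varphi$ or $L_\varphi=\{a\}$, and let
\[
0\le h<\sup\Big\{h_\mu(f):\mu\in\M(f,X),\ \int\varphi\dif\mu=a\Big\}.
\]
Then the set of compactly supported uniquely ergodic measures $\nu$ with $h_\nu(f)=h$ and $\int\varphi\dif\nu=a$ is nonempty. Its weak* closure contains every $\mu\in\M(f,X)$ with $h_\mu(f)\ge h$ and $\int\varphi\dif\mu=a$.
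\end{theoremx}

\begin{remark}
This contains the main theorem of \cite{HLTYZ}, in which $\varphi$ is also assumed uniformly continuous. The support of each such $\nu$ is minimal, because a proper nonempty closed invariant subset would carry a second invariant measure. By the variational principle, $\htop(f,\supp\nu)=h$. The version for finitely many functions is Theorem \ref{thm:several}.
\end{remark}

Theorem \ref{thm:A} is a quick consequence of the next statement, in which no function appears. The norm $\|\cdot\|$, defined in Section \ref{sec:measures}, induces the weak* topology.

\begin{theoremx}\label{thm:B}
Assume (H). Let $\mu_0,\mu_1\in\M(f,X)$, let $0\le h<\min\{h_{\mu_0}(f),h_{\mu_1}(f)\}$, and let $\ve>0$. There is a continuous path $(\nu_t)_{t\in[0,1]}$ in $\M(f,X)$ such that:
\begin{enumerate}
\item every $\nu_t$ is uniquely ergodic with compact support, and $h_{\nu_t}(f)=h$;
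\item $\|\nu_0-\mu_0\|<\ve$, $\|\nu_1-\mu_1\|<\ve$, and every $\nu_t$ is at distance less than $\ve$ from the segment $[\mu_0,\mu_1]$.
\end{enumerate}
\end{theoremx}

We now describe the proof. A \emph{pack} is a set of about $e^{hn}$ separated words of one length $n$. By the pigeonhole principle, any $k$ packs can be glued into a new pack whose words have almost the same empirical measure. We start from a pack near $\mu_0$ and a pack near $\mu_1$, and build rows of packs. Row $k$ has $k!+1$ entries, each glued from $k$ entries of the previous row. With the two initial packs denoted by $0$ and $1$, the first rows are
\[
\begin{gathered}
0\qquad 1\\
00\qquad 01\qquad 11\\
00\,00\,00\qquad 00\,00\,01\qquad 00\,01\,01\qquad 01\,01\,01\qquad 01\,01\,11\qquad 01\,11\,11\qquad 11\,11\,11.
\end{gathered}
\]
Neighbours in row $k$ differ in one of their $k$ factors, so their empirical measures are close. This one estimate gives both the unique ergodicity of the limit of the entries near position $k!\,t$ and its continuity in $t$. The entropy is $h$ because of the size of a pack.

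Compared with \cite{HLTYZ}, no measures or tolerances have to be chosen after the first row. We need no horseshoe theorem, no entropy density theorem, no density of periodic measures and no ergodic decomposition. In case (H3) we use specification as it stands, without passing to a freely concatenable family as in \cite[Proposition 4.2]{CTY}.

Several ingredients are old. Building uniquely ergodic systems from successive levels of words goes back to \cite{HK,Gri}, and the pattern of zeros and ones above is of Toeplitz type \cite{JK}. Paths of ergodic measures were constructed by Sigmund \cite{Sig77} and used for intermediate entropies by Konieczny, Kupsa and Kwietniak \cite{KKK}. Hou and Tian \cite{HT} obtained analytic paths of fully supported ergodic measures with prescribed averages. The idea of approaching $a$ from both sides with measures of large entropy comes from \cite{DHT,HLTYZ}. What we add is the array of packs and the resulting path of uniquely ergodic measures of constant entropy.

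\subsection*{Organization of this article}
Section \ref{sec:pre} fixes notation and puts the three classes in one symbolic form. Section \ref{sec:packs} finds packs near a given invariant measure. Theorem \ref{thm:B} is proved in Section \ref{sec:paths} and Theorem \ref{thm:A} in Section \ref{sec:real}.

\section{Preliminary}\label{sec:pre}

Throughout, $\Ib=\Zb$ for two-sided shifts and expansive homeomorphisms, and $\Ib=\Nb=\{0,1,\dots\}$ otherwise.

\subsection{The space of probability measures}\label{sec:measures}

For a finite signed Borel measure $\lambda$ on $X$, let $\|\lambda\|$ be the supremum of $|\int\psi\dif\lambda|$ over all $1$-Lipschitz functions $\psi:X\to[-1,1]$. The norm of a positive measure is its mass, and $\|\delta_x-\delta_y\|\le d(x,y)$. Since $X$ is separable, this norm induces the weak* topology on $\M(X)$ \cite[Theorem 11.3.3]{Dud}. Put
\[
S_n(x)=\sum_{i=0}^{n-1}\delta_{f^ix},\qquad \cE_n(x)=\frac1nS_n(x),\qquad d_n(x,y)=\max_{0\le i<n}d(f^ix,f^iy).
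\]
Every $\mu\in\M(f,X)$ satisfies
\begin{equation}\label{eq:bary}
\mu=\int\cE_n(x)\dif\mu(x).
\end{equation}
A set is \emph{$(n,\rho)$-separated} if $d_n(x,y)>\rho$ for any two distinct points $x,y$ in it.

\subsection{Entropy}

For a finite partition $\xi$ write $\xi^n=\bigvee_{i=0}^{n-1}f^{-i}\xi$. We use the following standard facts, for which see \cite[Chapters 4, 7 and 8]{Wal}.
\begin{description}
\item[(E1)] The map $\mu\mapsto h_\mu(f)\in[0,\infty]$ is concave. Also $h_\mu(f^n)=nh_\mu(f)$ and $H_\mu(\xi^n)\ge nh_\mu(f,\xi)$.
\item[(E2)] If $(\xi_q)$ is a refining sequence of finite partitions and the partitions $f^{-i}\xi_q$, $i\in\Ib$, $q\ge1$, generate the Borel $\sigma$-algebra, then $h_\mu(f)=\lim_qh_\mu(f,\xi_q)$. In particular $h_\mu(f)\le H_\mu(\xi)$ for a generator $\xi$.
\item[(E3)] On compact spaces, metric entropy is at most topological entropy, and topological entropy does not increase under factor maps.
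\item[(E4)] Let $F_k$ be $(n_k,\rho)$-separated subsets of a compact invariant set, with $\rho>0$ fixed and $n_k\to\infty$. If $|F_k|^{-1}\sum_{x\in F_k}\cE_{n_k}(x)\to\nu$, then $h_\nu(f)\ge\limsup_k n_k^{-1}\log|F_k|$.
\end{description}
Fact (E4) is the lemma in Misiurewicz's proof of the variational principle \cite[proof of Theorem 8.6]{Wal}.

\subsection{Symbolic systems}

Let $A$ be a finite or countable alphabet. Give $A^\Ib$ the shift $\sigma$ and the metric $d(y,z)=2^{-\min\{|i|:\,y_i\ne z_i\}}$. Theorem \ref{thm:A} does not depend on this choice of metric. A \emph{string} is a finite, possibly empty, sequence of letters. A \emph{word} of a shift space $\Sigma\subseteq A^\Ib$ is a nonempty string that occurs in a point of $\Sigma$. We write $\cL$ for the set of words, $\cL_n$ for those of length $n$, and $[w]$ for the set of $z\in\Sigma$ with $z_0\cdots z_{|w|-1}=w$.

A \emph{Markov shift} is the space of infinite paths in a directed graph on $A$. It is \emph{transitive} if there is a path from each vertex to each vertex.

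A set $\cG\subseteq\cL$ has \emph{(W)-specification with gap $\tau$} if for all $u,v\in\cG$ there is a string $g$ with $|g|\le\tau$ and $ugv\in\cG$. An \emph{edit} inserts, deletes or replaces one letter. The language is \emph{edit approachable} by $\cG$ if there are integers $r_n=o(n)$ such that each $u\in\cL_n$ is at most $r_n$ edits away from a word of $\cG$.

\subsection{A common coding}\label{sec:coding}

To each system satisfying (H) we attach a shift space $\Sigma$, a continuous map $\pi:\Sigma\to X$ with $\pi\sigma=f\pi$, a number $\rho>0$, and a set $\cG$ of words of $\Sigma$ having (W)-specification with some gap $\tau$. We also check that
\begin{equation}\label{eq:omega}
\omega(n):=\sup\big\{\|S_n(\pi y)-S_n(\pi z)\|:\ w\in\cL_n,\ y,z\in[w]\big\}=o(n).
\end{equation}

\smallskip\noindent\textbf{Cases (H2) and (H3).}
Take $\Sigma=X$, $\pi=\mathrm{id}$ and $\rho=1/2$, and label the letters $0,1,\dots$. Then $\omega(n)\le\sum_{i<n}(2^{-(i+1)}+2^{-(n-i)})\le2$. In case (H3), $\cG$ is given. In case (H2), let $\cG$ be the set of \emph{loops}, that is, of words $w$ that begin with $0$ and satisfy $w0\in\cL$. Here $\tau=0$.

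\smallskip\noindent\textbf{Case (H1).}
Expansivity gives $c>0$ such that $x=y$ whenever $d(f^ix,f^iy)\le c$ for all $i\in\Ib$. By compactness, for each $\eta>0$ there is $m$ such that these inequalities for $|i|\le m$ alone force $d(x,y)<\eta$. Then $d_n(x,y)\le c$ implies $\|S_n(x)-S_n(y)\|\le\eta n+4m$. Hence
\begin{equation}\label{eq:exp}
\sup\{\|S_n(x)-S_n(y)\|:\ d_n(x,y)\le c\}=o(n).
\end{equation}

Put $\rho=c/10$. Shadowing gives $\delta>0$ with the following property: for each sequence $z=(z_i)_{i\in\Ib}$ in $X$ with $d(fz_i,z_{i+1})<\delta$ for all $i$, there is a point $\pi z$ with $d(f^i\pi z,z_i)\le\rho$ for all $i$. (For a homeomorphism, two-sided shadowing follows from one-sided shadowing by compactness.) The point $\pi z$ is unique by expansivity. Thus $\pi\sigma=f\pi$, and $\pi$ has closed graph, so it is continuous.

As in \cite[Chapter 3]{BowLN}, we restrict $\pi$ to a finite alphabet. Choose $0<\gamma\le\min\{\rho,\delta/2\}$ such that $d(x,y)<\gamma$ implies $d(fx,fy)<\delta/2$. Choose a finite set $A\subseteq X$ whose open $\gamma$-balls cover $X$. Draw an edge $b\to b'$ when $d(fb,b')<\delta$, and let $\Sigma$ be the resulting Markov shift. If each point of an orbit segment is replaced by a point of $A$ at distance less than $\gamma$, the result is a path. This has two consequences. First, $\Sigma$ is transitive because $f$ is, so $\cG=\cL$ has (W)-specification with $\tau=|A|$. Second,
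\begin{equation}\label{eq:code}
\text{each $x\in X$ has a word $w_n(x)\in\cL_n$ with $d_n(x,\pi z)\le2\rho$ for all $z\in[w_n(x)]$.}
\end{equation}
Finally, $y,z\in[w]$ with $w\in\cL_n$ implies $d_n(\pi y,\pi z)\le2\rho$, so \eqref{eq:omega} follows from \eqref{eq:exp}.

\subsection{Gluing words}

For each $w\in\cG$ fix $z_w\in[w]$. In case (H2) take the periodic point obtained by repeating $w$. Put
\[
S(w)=S_{|w|}(\pi z_w),\qquad E(w)=S(w)/|w|.
\]
Given $w_1,\dots,w_k\in\cG$, repeated use of specification yields a word
\[
w_1g_1w_2\cdots g_{k-1}w_k\in\cG\qquad\text{with }|g_i|\le\tau.
\]
We fix one such word for each tuple and call it the \emph{gluing} of the tuple. The $g_i$ are its \emph{gaps}. They may depend on the whole tuple.

Two words $u,v\in\cL_n$ are \emph{separated} if $d_n(\pi y,\pi z)>\rho$ for all $y\in[u]$ and $z\in[v]$. In cases (H2) and (H3) this simply means $u\ne v$. Two words of equal length are separated as soon as they carry separated subwords at the same place.

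Put $\beta(n)=\sup_{m\ge n}(\omega(m)+2\tau)/m$. By \eqref{eq:omega}, $\beta(n)\to0$.

\begin{lemma}\label{lem:avg}
Let $z\in[w_1g_1\cdots w_kg_k]$, where $w_i\in\cG$, $|w_i|\ge n$ and $|g_i|\le\tau$. Let $L$ be the length of this word. Then
\[
\|\cE_L(\pi z)-\lambda\|\le\beta(n),\qquad\text{where}\quad\lambda=\frac{\sum_i|w_i|E(w_i)}{\sum_i|w_i|}.
\]
\end{lemma}

\begin{proof}
Each $i$ contributes three terms to $S_L(\pi z)-L\lambda$. The first is $S_{|w_i|}(\pi z')-S(w_i)$, where $z'\in[w_i]$ is a shift of $z$. The second is a positive measure of mass $|g_i|$, and the third is $-|g_i|\lambda$. Their sum has norm at most $\omega(|w_i|)+2\tau\le\beta(n)|w_i|$. Add over $i$ and divide by $L$.
\end{proof}

\section{Packs near an invariant measure}\label{sec:packs}

In this section we produce the first row of the array. From now on $h\ge0$ is fixed.

\begin{definition}
A \emph{pack of length $n$} is a set of exactly
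\[
N(n)=\big\lceil2(\tau+1)e^{h(n+\tau)}\big\rceil
\]
pairwise separated words in $\cG\cap\cL_n$.
\end{definition}

\begin{proposition}\label{prop:pack}
Let $\mu\in\M(f,X)$ with $h_\mu(f)>h$, and let $\ve>0$. There are packs $W$ of arbitrarily large length such that $\|E(w)-\mu\|<\ve$ for all $w\in W$.
\end{proposition}

We first replace $\mu$ by a random word of $\cG$ with almost the same entropy and mean. For a map $\Phi$ with finitely many values, $H_\mu(\Phi)$ denotes the entropy of its distribution. The first case of the proof uses an argument of Bowen \cite{Bow}. The two edit estimates in the second are versions of \cite[Lemmas 2.6 and 2.8]{CTY}.

\begin{lemma}\label{lem:random}
Let $\mu\in\M(f,X)$. For all large $n$ there are Borel maps $\Phi_n:X\to\cG$ with finitely many values, and integers $r_n=o(n)$, such that:
\begin{enumerate}
\item every value of $\Phi_n$ has length in $[n-r_n,n+r_n]$, and distinct values of equal length are separated;
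\item $\int\|S(\Phi_nx)-S_n(x)\|\dif\mu(x)=o(n)$;
\item $\liminf_n\frac1nH_\mu(\Phi_n)\ge h_\mu(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Case (H1).} Let $F$ be a maximal $(n,5\rho)$-separated set. Choose a Borel map $y:X\to F$ with $d_n(x,y(x))\le5\rho$, and put $\Phi_nx=w_n(y(x))$. By \eqref{eq:code}, distinct points of $F$ give separated words, so (1) holds with $r_n=0$. Also $d_n(x,\pi z)\le7\rho$ for $z\in[\Phi_nx]$, so (2) follows from \eqref{eq:exp}. The level sets of $\Phi_n$ are those of $y$, and have $d_n$-diameter at most $10\rho=c$. By expansivity they form a generator for $f^n$. Hence $H_\mu(\Phi_n)\ge h_\mu(f^n)=nh_\mu(f)$.

\smallskip
\textbf{Cases (H2) and (H3).} There are integers $r_n=o(n)$ and finite sets $\cK_n\subseteq\cL_n$ with two properties: the set $U_n=\bigcup_{u\in\cK_n}[u]$ satisfies $\mu(U_n)\to1$, and each $u\in\cK_n$ is at most $r_n$ edits away from some $u'\in\cG$.

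In case (H3) take $\cK_n=\cL_n$. In case (H2), choose for each letter $b$ a path from $0$ to $b$ and a path from $b$ to $0$, and let $\ell(b)$ bound their lengths. The word $x_0\cdots x_{n-1}$ becomes a loop after at most $\ell(x_0)+\ell(x_{n-1})$ insertions. By invariance of $\mu$, this number is at most $r_n=\lceil\sqrt n\rceil$ with probability tending to $1$. Finitely many such words carry all but $1/n$ of that probability, and we take them as $\cK_n$.

Put $\Phi_n=u'$ on $[u]$ for $u\in\cK_n$, and let $\Phi_n$ be equal to one of these values outside $U_n$. Item (1) is clear.

After deleting at most $r_n$ letters from each of $u$ and $u'$, the two words consist of the same blocks, at most $r_n+1$ of them, each contiguous in both words. Since $\omega\le2$, we get $\|S(u')-S_n(x)\|\le2(r_n+1)+2r_n$ for $x\in[u]$. Outside $U_n$ the integrand in (2) is at most $2n+r_n$. This proves (2).

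Let $\xi_q$ be the partition into $[0],\dots,[q-1]$ and the rest of $X$. Given $u'$, the element of $\xi_q^n$ containing $[u]$ is determined by the deleted positions in the two words and by the $\xi_q$-labels of the letters deleted from $u$. The number of possibilities is at most
\[
R_n=\Big(\sum_{i\le r_n}\binom{n+r_n}{i}\Big)^2(q+1)^{r_n}=e^{o(n)}.
\]
Conditioning on $\Phi_n$ and on membership of $U_n$, we obtain
\[
nh_\mu(f,\xi_q)\le H_\mu(\xi_q^n)\le H_\mu(\Phi_n)+\log2+\log R_n+(1-\mu(U_n))\,n\log(q+1).
\]
Divide by $n$, let $n\to\infty$, and then let $q\to\infty$. By (E2) this proves (3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pack}]
By Lemma \ref{lem:random}(1),(2) and \eqref{eq:bary}, the probability measures
\[
\lambda_n=\frac{\int S(\Phi_nx)\dif\mu(x)}{\int|\Phi_nx|\dif\mu(x)}
\]
converge to $\mu$. Using also item (3), fix $n$ so large that $r_n\le n/2$, $\|\lambda_n-\mu\|+\beta(n-r_n)<\ve$, and
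\begin{equation}\label{eq:surplus}
H_\mu(\Phi_n)-\log\big(2n(\tau+1)\big)>h(n+r_n+\tau).
\end{equation}

For each $k$ choose a list of $k$ values of $\Phi_n$, in such a way that the frequencies in the list tend to the distribution of $\Phi_n$ as $k\to\infty$. By Stirling's formula, the list has $\exp(kH_\mu(\Phi_n)+o(k))$ distinct rearrangements. Glue each rearrangement, and sort the rearrangements by the sequence of lengths of their words and gaps. There are at most $(2n(\tau+1))^k$ classes.

Within one class the gluings have a common length $L$, with $k\le L\le k(n+r_n+\tau)$. They are pairwise separated, because two of them carry distinct values of $\Phi_n$, of equal length, at the same place. By \eqref{eq:surplus}, for large $k$ the largest class has at least $N(L)$ members, and so its gluings contain a pack $W$.

By Lemma \ref{lem:avg}, each $E(w)$ with $w\in W$ is within $\beta(n-r_n)$ of the length-weighted mean of $E$ over the list. This mean tends to $\lambda_n$ as $k\to\infty$. Hence $\|E(w)-\mu\|<\ve$ for large $k$.
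\end{proof}

\section{Paths of uniquely ergodic measures}\label{sec:paths}

In this section we prove Theorem \ref{thm:B}. From here on the argument is the same for all three classes.

Fix $n_*$ with $\beta(n_*)<\ve/2$. Proposition \ref{prop:pack} gives packs $W_{1,0}$ and $W_{1,1}$, of lengths at least $n_*$, such that
\begin{equation}\label{eq:row1}
\|E(w)-\mu_j\|<\ve/2\qquad(w\in W_{1,j},\ j=0,1).
\end{equation}
We may assume that the alphabet $A$ is finite. Indeed, in case (H2) we restrict $\Sigma$ and $\cG$ to the letters used in these two packs. The gaps are empty and the points $z_w$ are periodic, so no other letter is ever needed.

Now $K=\pi(\Sigma)$ is compact and invariant, and every $E(w)$ belongs to the compact space $\M(K)$. Choose numbers $\kappa_k\to0$ such that $\M(K)$ is a union of $k$ sets of diameter at most $\kappa_k$, and fix such a cover for each $k\ge1$.

\begin{lemma}\label{lem:glue}
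Let $V_1,\dots,V_k$ be packs. There is a pack $W$, consisting of gluings of tuples in $V_1\times\dots\times V_k$, such that $\diam E(W)\le\kappa_k$.
\end{lemma}

\begin{proof}
Let $n_i$ be the length of $V_i$. Sort the tuples by the lengths of their gaps and by the first set of the cover that contains $E$ of their gluing. There are at most $k(\tau+1)^{k-1}$ classes. In one class the gluings are pairwise separated and have a common length $n$, with $n+\tau\le\sum_i(n_i+\tau)$. Since $2^{k-1}\ge k$, the largest class has at least
\[
\frac{2^k(\tau+1)^ke^{h\sum_i(n_i+\tau)}}{k(\tau+1)^{k-1}}\ge2(\tau+1)e^{h(n+\tau)}
\]
members. Keep $N(n)$ of their gluings.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
\textbf{Step (1). The array.}
For $k\ge2$ and $0\le j\le k!$, let $W_{k,j}$ be a pack obtained by applying Lemma \ref{lem:glue} to the list
\begin{equation}\label{eq:rec}
W_{k-1,\lfloor(j+i)/k\rfloor},\qquad i=0,1,\dots,k-1.
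\end{equation}
Let $n_{k,j}$ be its length and put $C=\max_jn_{1,j}+\tau$. By induction, $k!\le n_{k,j}\le Ck!-\tau$.

We claim that for $k\ge2$, $w\in W_{k,j}$ and $w'\in W_{k,j+1}$,
\begin{equation}\label{eq:neighbour}
\|E(w)-E(w')\|\le\eta_k:=2\beta\big((k-1)!\big)+\frac{4C}{k}+\kappa_{k-1}.
\end{equation}
By Lemma \ref{lem:avg}, each of $E(w)$ and $E(w')$ is within $\beta((k-1)!)$ of the length-weighted mean of $E$ over its $k$ factors. The lists \eqref{eq:rec} for $j$ and $j+1$ differ at just one index $i$, namely the one for which $k$ divides $j+i+1$. That factor has weight at most $C/k$, so omitting it moves either mean by at most $2C/k$. The remaining factors of $w$ and $w'$ lie pairwise in the same packs. They therefore have the same weights, and their measures differ by at most $\kappa_{k-1}$. This proves \eqref{eq:neighbour}. Note that $\eta_k\to0$.

\smallskip
\textbf{Step (2). The subsystems.}
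For $t\in[0,1]$, let $\cW_k(t)$ be the union of the packs $W_{k,j}$ with $|j-k!\,t|\le1$. These are two or three consecutive packs, so \eqref{eq:neighbour} gives
\begin{equation}\label{eq:window}
\diam E(\cW_k(t))\le2\eta_k\qquad(k\ge2).
\end{equation}
If $|j-k!\,t|\le1$ and $0\le i<k$, then
\[
\Big|\Big\lfloor\frac{j+i}{k}\Big\rfloor-(k-1)!\,t\Big|\le\frac{k-1}{k}+\frac1k=1.
\]
Thus every word of $\cW_k(t)$ is a gluing of words of $\cW_{k-1}(t)$.

Call a string $wg$, with $w\in\cW_k(t)$ and $|g|\le\tau$, a \emph{$k$-block}. Each $k$-block is a concatenation of $(k-1)$-blocks. Let $Z_t$ be the set of $z\in\Sigma$ such that, for every $k$, every subword of $z$ occurs in some concatenation of $k$-blocks. This set is closed and invariant. To see that it is nonempty, pick $w_k\in\cW_k(t)$ and take a limit point of $\sigma^{\lfloor|w_k|/2\rfloor}z_{w_k}$. Each subword of that point occurs in infinitely many $w_k$, so the point lies in $Z_t$. Put $Y_t=\pi(Z_t)$. This is a nonempty compact invariant set, so it carries an invariant probability measure.

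\smallskip
\textbf{Step (3). Unique ergodicity and continuity.}
Fix $k\ge2$ and $w\in\cW_k(t)$, and let $\ell$ be the greatest length of a $k$-block. Put $\ve_k=2\eta_k+\beta(k!)$. For $z\in Z_t$, the word $z_0\cdots z_{m-1}$ is a concatenation of $k$-blocks apart from at most $\ell$ letters at each end. Lemma \ref{lem:avg} and \eqref{eq:window} give
\[
\|\cE_m(\pi z)-E(w)\|\le\ve_k+4\ell/m.
\]
Integrate over $Y_t$ using \eqref{eq:bary}, and let $m\to\infty$. We find that every $\nu\in\M(f,Y_t)$ satisfies
\begin{equation}\label{eq:key}
\|\nu-E(w)\|\le\ve_k\qquad\text{for all }k\ge2\text{ and }w\in\cW_k(t).
\end{equation}
Since $\ve_k\to0$, the set $Y_t$ carries exactly one invariant probability measure, which we call $\nu_t$. It is uniquely ergodic and has compact support.

If $t\le t'\le t+1/k!$, the pack with index $j=\lceil k!\,t\rceil$ lies in both $\cW_k(t)$ and $\cW_k(t')$. Then $\|\nu_t-\nu_{t'}\|\le2\ve_k$ by \eqref{eq:key}. So $t\mapsto\nu_t$ is continuous.

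\smallskip
\textbf{Step (4). Entropy.}
For each $k$ choose a pack $W_{k,j}\subseteq\cW_k(t)$. The points $\pi z_w$ with $w\in W_{k,j}$ form an $(n_{k,j},\rho)$-separated subset of $K$ with at least $e^{hn_{k,j}}$ elements. By \eqref{eq:key}, the average of their empirical measures tends to $\nu_t$. Hence $h_{\nu_t}(f)\ge h$ by (E4).

For the opposite inequality, let $s>h$. The sum of $e^{-s|u|}$ over all $k$-blocks $u$ is at most
\[
3(|A|+1)^\tau\sup_{n\ge k!}N(n)e^{-sn},
\]
which is less than $1/2$ for some $k$. For that $k$, the sum of $e^{-s|u|}$ over all concatenations $u$ of $k$-blocks is at most $2$. So at most $2e^{sm}$ concatenations have length at most $m$. With $\ell$ as in Step (3), a word of $Z_t$ of length $m$ occurs in a concatenation of length at most $m+2\ell$, starting at one of its first $\ell$ places. Thus $Z_t$ has at most $2\ell e^{s(m+2\ell)}$ words of length $m$. By (E3),
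\[
h_{\nu_t}(f)\le\htop(f,Y_t)\le\htop(\sigma,Z_t)\le s.
\]
Letting $s\downarrow h$ completes the proof of item (1).

\smallskip
\textbf{Step (5). Position of the path.}
Each $w\in W_{k,j}$ consists of words of $W_{1,0}\cup W_{1,1}$ with gaps of length at most $\tau$ between them. By Lemma \ref{lem:avg} and \eqref{eq:row1}, $E(w)$ is within $\beta(n_*)+\ve/2$ of the segment $[\mu_0,\mu_1]$. For $j=0$ only $W_{1,0}$ is used, and for $j=k!$ only $W_{1,1}$ is used. In those cases $E(w)$ is within the same distance of $\mu_0$ or $\mu_1$, respectively. Since $\beta(n_*)+\ve/2<\ve$, item (2) follows from \eqref{eq:key} as $k\to\infty$.
\end{proof}

\section{Conditional entropy realization}\label{sec:real}

In this section we deduce Theorem \ref{thm:A} and then treat several functions.

\begin{proof}[Proof of Theorem \ref{thm:A}]
By hypothesis there is $\mu^*\in\M(f,X)$ with $\int\varphi\dif\mu^*=a$ and $h_{\mu^*}(f)>h$. So nonemptiness follows from the approximation statement. Let $\mu\in\M(f,X)$ satisfy $\int\varphi\dif\mu=a$ and $h_\mu(f)\ge h$, and let $\ve>0$. The measures $(1-s)\mu+s\mu^*$, $0<s<1$, have integral $a$ and entropy greater than $h$, and they tend to $\mu$ as $s\to0$. We may therefore assume that $h_\mu(f)>h$.

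If $L_\varphi=\{a\}$, apply Theorem \ref{thm:B} with $\mu_0=\mu_1=\mu$ and take $\nu=\nu_0$.

Otherwise choose $\lambda_0,\lambda_1\in\M(f,X)$ with $\int\varphi\dif\lambda_0<a<\int\varphi\dif\lambda_1$, and put $\mu_j=(1-s)\mu+s\lambda_j$. For small $s>0$ we have $h_{\mu_j}(f)\ge(1-s)h_\mu(f)>h$, $\|\mu_j-\mu\|<\ve/2$, and
\[
\int\varphi\dif\mu_0<a<\int\varphi\dif\mu_1.
\]
Apply Theorem \ref{thm:B} with a tolerance less than $\ve/2$, and so small that these last inequalities persist for $\nu_0$ and $\nu_1$. By the intermediate value theorem, $\int\varphi\dif\nu_t=a$ for some $t$. This $\nu_t$ is uniquely ergodic, has compact support and entropy $h$, and satisfies $\|\nu_t-\mu\|<\ve$.
\end{proof}

The corresponding theorem for several functions is formulated in \cite{HLTYZ} for case (H1). It holds in all three cases, with a cube in place of the interval.

\begin{theorem}\label{thm:several}
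Theorem \ref{thm:A} remains true for a bounded continuous $\varphi:X\to\Rb^m$ and any $a$ in the relative interior of $\{\int\varphi\dif\mu:\mu\in\M(f,X)\}$.
\end{theorem}

\begin{proof}
Let $p$ be the dimension of this convex set. The case $p=0$ is covered by Theorem \ref{thm:A} with the zero function. For $p\ge1$, compose $\varphi$ with an affine map so that $\varphi=(\varphi_1,\dots,\varphi_p)$ and $a=0$ is an interior point. As before, we may assume $h_\mu(f)>h$. For each $v\in\{0,1\}^p$, mix $\mu$ with a small multiple of a suitable invariant measure. This gives $\mu_v$, as close to $\mu$ as we wish, with entropy greater than $h$ and with $\int\varphi_r\dif\mu_v$ negative when $v_r=0$ and positive when $v_r=1$.

Run Section \ref{sec:paths} from packs $W_{1,v}$ near the $\mu_v$, with $j\in\{0,\dots,k!\}^p$ and $t\in[0,1]^p$. Read \eqref{eq:rec} and the condition $|j-k!\,t|\le1$ coordinate by coordinate. Raising one coordinate of $j$ by $1$ still changes just one entry of \eqref{eq:rec}, so \eqref{eq:neighbour} holds for such pairs. The set $\cW_k(t)$ now consists of at most $3^p$ packs, any two of which are joined by at most $2p$ such steps. After replacing $2\eta_k$ by $2p\eta_k$ and the factor $3$ by $3^p$, Steps (2)--(4) apply unchanged. They give a continuous family $(\nu_t)$ of compactly supported uniquely ergodic measures of entropy $h$.

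By Step (5), $\nu_t$ is within the chosen tolerance of the convex hull of the $\mu_v$. If $t_r\in\{0,1\}$, then $\cW_k(t)$ contains a pack with $j_r=k!\,t_r$, and this pack is built only from the $W_{1,v}$ with $v_r=t_r$. In that case $\nu_t$ is within the same tolerance of the compact convex hull of those $\mu_v$. For a small tolerance, $\int\varphi_r\dif\nu_t$ is therefore negative on the face $t_r=0$ and positive on the face $t_r=1$, for every $r$. By the Poincar\'e--Miranda theorem \cite{Kul}, a continuous map $[0,1]^p\to\Rb^p$ with these signs has a zero.
\end{proof}

\end{document}
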